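\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sort}{\mathrm{Sort}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}

\title{Unbiased Monotone Apportionment Is a Lottery over Voters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A randomized apportionment method can give every party exactly its proportional number of seats in expectation (\emph{ex ante proportionality}) while avoiding the population paradox in every realization (\emph{population monotonicity}). G\"olz, Peters, and Procaccia (2025) constructed such a method. Its seat counts fluctuate as much as if every seat were raffled off separately, and they asked whether it can be improved to respect the lower or the upper quota. More generally, how close to proportional can the realized seats be?

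We answer this question exactly for methods that admit arbitrarily many parties. The seat distributions of anonymous, ex ante proportional, population monotone methods are precisely those obtained by running such a method on the individual voters and pooling the seats by party. As a result, \emph{sortition}, which draws the legislators uniformly among the voters without replacement, is optimal in every election and for every convex measure of disproportionality. For a fixed number $n$ of parties, and without anonymity, the same bound holds on average over party labels, up to an error that vanishes as $n$ grows. Polynomially many parties already force asymptotically binomial variance.
\end{abstract}

\section{Introduction}

The rule that turns votes into seats is written before the votes are counted, and it must be defensible whatever the count turns out to be. Two demands on such a rule have accompanied the history of apportionment~\cite{BY01}. First, it should not be biased: no party should be systematically shortchanged. Second, it should not be paradoxical: a party whose support grows should never hand a seat to a party whose support shrinks. The second demand, \emph{population monotonicity}, is a main reason for the popularity of divisor methods.

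For a deterministic rule, the first demand can only be met on average over elections, since a party that deserves $8.4$ seats must receive some other number. Grimmett~\cite{Gri04} proposed to meet it in each single election by randomizing, so that the party's \emph{expected} number of seats is $8.4$. This is called \emph{ex ante proportionality}. Of course, there is a naive way to achieve it, namely to raffle off each seat separately with chances proportional to the votes. Balinski~\cite{Bal93} mentioned this method only to dismiss it. Its fluctuations are indeed large: a party that deserves $50$ out of $100$ seats faces a standard deviation of five seats.

G\"olz, Peters, and Procaccia~\cite{GPP25} showed that the two demands can be met together. Their method is a lottery over divisor methods in which each party has its own rounding thresholds, given by the arrivals of a Poisson process. Every rule in this lottery is population monotone, and the lottery is ex ante proportional. The seats, however, are distributed exactly as in the naive raffle. Some deviation is unavoidable, since no population monotone rule always gives each party its deserved number of seats rounded up or down~\cite{BY01,GPP25}. But this leaves a great deal of room, and G\"olz et al.\ ask whether at least one of these two bounds can be guaranteed~\cite[Section~3.2]{GPP25}. We study the general form of their question:
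\begin{quote}
\emph{Which seat distributions can an unbiased lottery over population monotone rules produce? And which of them stays closest to proportionality?}
\end{quote}

\subsection{A Motivating Example}\label{sec:example}

Suppose that two parties split a million votes evenly and that there are $100$ seats. No rounding is needed, and one would expect a well-designed lottery to return $50$ seats for each party. We will see that this is impossible if the lottery is anonymous, is open to any number of parties, and meets the two demands above. The standard deviation of either party's seats must exceed $4.99$.

The reason can be seen in three much smaller elections, each for a single seat (Table~\ref{tab:three}). In all three, party $A$ has one of the five votes and must therefore win with probability $1/5$.

\begin{table}[htb]
\centering
\caption{Three elections for one seat, with rivals drawn at random from a large pool of parties.}\label{tab:three}
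\begin{tabular}{clcc}
\toprule
Votes of $A$ & Votes of the rivals & Chance of $A$ under the drawn rule & Required mean\\
\midrule
$1$ & $2,\,2$ & $\beta^2$ & $1/5$\\
$1$ & $2,\,1,\,1$ & $\beta\alpha^2$ & $1/5$\\
$1$ & $1,\,1,\,1,\,1$ & $\alpha^4$ & $1/5$\\
\bottomrule
\end{tabular}
\end{table}

Fix the rule drawn by the lottery. Population monotonicity implies that $A$ wins exactly if it would beat each of its rivals in a two-party election. Let $\alpha$ be the fraction of potential rivals that $A$ beats when the rival has one vote, and let $\beta$ be the same fraction when the rival has two votes. Then the chances of $A$ are as shown in the table, and so
\[
\E\big[(\beta-\alpha^2)^2\big]=\tfrac15-\tfrac25+\tfrac15=0 .
\]
Thus, almost surely, facing one rival with two votes is the same as facing two rivals with one vote each. We will show that this remains true for every seat and all vote counts. Our two large parties must then be treated like a million parties with one vote each, among which the lottery has no way of balancing the two camps.

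\subsection{Our Approach and Results}

Our lower bounds use only a special case of population monotonicity, called \emph{coherence}: no seat may pass between two parties whose votes have not changed. In Section~\ref{sec:open}, we consider methods for an unbounded pool of parties. One way to build such a method is to treat each voter as a separate party, to apportion the seats among the voters, and to let each party collect the seats of its voters. We call this \emph{pooling} a \emph{voter method}. Our main result says that no other seat distributions are possible.

\begin{theorem}[Characterization]\label{thm:char}
Let $F$ be an anonymous, ex ante proportional, and coherent method for an unbounded pool of parties. Then there is an anonymous, coherent voter method whose pooled version has the same seat distribution as $F$, for every election and every house size. Conversely, pooling any anonymous, coherent voter method gives an anonymous, ex ante proportional, and population monotone method.
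\end{theorem}

One such method is \emph{sortition}, which hands the seats to voters drawn uniformly without replacement. (If there are more seats than voters, it starts over once everyone has been drawn.) We write $\Sort(v,h)$ for its seat vector when the votes are $v$ and there are $h$ seats.

\begin{theorem}[Sortition is optimal]\label{thm:opt}
Let $F$ be as in Theorem~\ref{thm:char}. For every election $v$, house size $h$, and convex function $\varphi$ of the seat vector,
\[
\E\big[\varphi(F(v,h))\big]\;\ge\;\E\big[\varphi(\Sort(v,h))\big].
\]
\end{theorem}

The theorem covers, for example, the variance of any party or coalition, the expected shortfall below any threshold, and the expected distance from proportionality in any norm. It also implies that the method of G\"olz et al.\ is optimal among those whose seat distribution is unaffected by scaling the votes (Corollary~\ref{cor:scale}).

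The proof has three steps. Coherence reduces every election to two-party elections. A generating function over house sizes then lets us apply the argument of Section~\ref{sec:example} to all seats at once. Finally, a flow conservation argument shows that merging two parties does not change the seat distribution.

In Section~\ref{sec:finite}, we fix the number $n$ of parties, as G\"olz et al.\ do, and drop anonymity. On average over the labels of the parties, Theorem~\ref{thm:opt} remains true up to an error that vanishes as $n$ grows (Theorem~\ref{thm:finite}). In particular, the answer to their question is negative for all large $n$. We also give an effective bound with the optimal leading constant. For house sizes of mean $H$, having $n\ge(50H/\varepsilon)^{10}$ parties forces a $1-\varepsilon$ fraction of the raffle's variance (Theorem~\ref{thm:poly}). Some assumption on $n$ is necessary, and we do not determine the optimum for small $n$.

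\subsection{Related Work}

Balinski and Young~\cite{BY01} proved that, under regularity assumptions, only divisor methods are population monotone, and that none of them satisfies quota. The incompatibility with quota was freed from these assumptions by G\"olz et al.~\cite{GPP25} for five parties and by Varshney~\cite{Var26} for four. Coherence is a version of what Balinski and Young call uniformity. The idea that a uniform method is determined by its two-party elections, which underlies Lemma~\ref{lem:duel}, is theirs.

The closest work to ours is that of G\"olz et al.~\cite{GPP25}, whose model and axioms we adopt, and that of Cembrano et al.~\cite{CCS25}. The latter show that lotteries over \emph{stationary} divisor methods have worst-case deviations linear in the house size. They also show that quota, ex ante proportionality, and population monotonicity become compatible if the house size may fluctuate. Our results apply to all lotteries over coherent rules that fill the house exactly.

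Sampling without replacement has also been characterized as a rationing rule by Moulin~\cite{Mou02}, through axioms that relate distributions rather than realized outcomes. For a single seat, Lemma~\ref{lem:conv} is close in spirit to Yellott's characterization of Luce's choice rule by invariance under replicating the alternatives~\cite{Yel77}. Forcing structure from a few moments by expanding a square is a familiar device, for instance in the theory of quasi-random graphs~\cite{CGW89}.

\section{Preliminaries}\label{sec:prelim}

Let $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. The set of parties is either $[n]=\{1,\dots,n\}$ or the \emph{unbounded pool} $\N$. An \emph{election} $v$ gives each party $i$ a number $v_i\in\N_0$ of votes, such that the set $\supp v$ of parties with votes is finite and nonempty. We write $|v|$ for the sum of a vector's entries and $e_i$ for the $i$th unit vector. For a house size $h\in\N_0$, the \emph{quota} of party $i$ is $q_i=h\,v_i/|v|$.

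A \emph{rule} $f$ maps each pair $(v,h)$ to a vector $f(v,h)$ of nonnegative integers that sums to $h$ and vanishes outside $\supp v$. A \emph{method} $F$ is a random rule. We use the following axioms.

\begin{description}
\item[Ex ante proportionality.] $\E[F_i(v,h)]=q_i$ for all $v$, $h$, and $i$.
\item[Population monotonicity.] Almost surely, there are no $(v,h)$, $(v',h')$, and $i\neq j$ with $v'_i\ge v_i$ and $v'_j\le v_j$ such that $F_i(v',h')<F_i(v,h)$ and $F_j(v',h')>F_j(v,h)$.
\item[Coherence.] The same condition, required only when $v_i'=v_i$ and $v_j'=v_j$.
\item[Anonymity.] Permuting finitely many party labels does not change the distribution of the random rule $F$.
\end{description}

The first two axioms are those of~\cite{GPP25}, except that we allow parties without votes. This makes no difference for our bounds (Appendix~\ref{app:positive}). Anonymity constrains only the lottery, so the individual rules may favor some parties over others. Since its distribution is determined by finitely many coordinates at a time, an anonymous method is invariant under all relabelings.

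Taking $v'=v$ shows that, under a coherent rule, no party loses a seat when $h$ grows. Thus, exactly one party gains a seat when the house size goes from $h-1$ to $h$, and we say that this party \emph{receives seat $h$}. By ex ante proportionality,
\begin{equation}\label{eq:seat}
\Pr[\,i\text{ receives seat }h\text{ in the election }v\,]=v_i/|v| .
\end{equation}

\begin{definition}[Voter methods and pooling]
A \emph{voter method} is a method whose ``parties'' are the voters $(i,t)\in\N\times\N$, defined only on elections in which each of them has zero votes or one vote. Its \emph{pooled version} treats an election $v$ by running the voter method on the voters $\{(i,t):t\le v_i\}$ and awarding party $i$ all seats of the voters $(i,t)$.
\end{definition}

Sortition is the pooled version of the following anonymous voter method. Each voter $s$ independently draws a uniform number $U_s\in(0,1)$ and files claims at the times $U_s,U_s+1,U_s+2,\dots$. The seats go to the $h$ earliest claims of the participating voters. This voter method is coherent: if $s$ lost a seat while $t$ gained one, some claim of $s$ would be both earlier and later than some claim of $t$.

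\section{Methods for an Unbounded Pool of Parties}\label{sec:open}

The core of this section is the proof that merging two parties does not change the seat distribution (Proposition~\ref{prop:merge}). We first express every election through two-party elections, then show that these satisfy a convolution identity, and finally deduce the two theorems.

\subsection{Coherence Reduces Elections to Duels}

This subsection applies to finite sets of parties as well and does not use anonymity. Fix a coherent rule $f$, parties $i\ne j$, and $x,y,a\in\N$. In the \emph{duel} $xe_i+ye_j$, let
\[
L(i,x,a;\,j,y)\in\N_0\cup\{\infty\}
\]
be the number of seats that $j$ holds when $i$ receives its $a$th seat. The value is $\infty$ if this never happens.

\begin{lemma}\label{lem:duel}
Let $v$ be an election, $i\in\supp v$, and $a\in\N$. Party $i$ eventually receives an $a$th seat if and only if $L_j:=L(i,v_i,a;j,v_j)$ is finite for all $j\in\supp v\setminus\{i\}$. In this case, each such party $j$ holds exactly $L_j$ seats at that moment.
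\end{lemma}

\begin{proof}
Fix $j$. As the house size grows, the outcomes of the duel $v_ie_i+v_je_j$ trace a monotone lattice path $Q_j$ in $\N_0^2$, which has one point for each coordinate sum. For every $h$, the pair $(f_i(v,h),f_j(v,h))$ lies on $Q_j$. Otherwise, it and the point of $Q_j$ with the same coordinate sum would violate coherence.

If $i$ receives its $a$th seat while $j$ holds $b$ seats, then both $(a-1,b)$ and $(a,b)$ lie on $Q_j$, so $L_j=b$. Conversely, suppose that all $L_j$ are finite. As long as $i$ has fewer than $a$ seats, each $j$ has at most $L_j$ seats. This cannot last for all house sizes.
\end{proof}

By the lemma, the $a$th seat of party $i$ is seat number $a+\sum_jL_j$. Multiplying~\eqref{eq:seat} by $z^{h-1}$ and summing over $h$ therefore gives our basic identity. For every ex ante proportional, coherent method and every $z\in(0,1)$,
\begin{equation}\label{eq:gf}
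\E\Bigg[\sum_{a\ge1}z^{a-1}\prod_{j\in\supp v\setminus\{i\}}z^{L(i,v_i,a;\,j,v_j)}\Bigg]=\frac{1}{1-z}\cdot\frac{v_i}{|v|},
\end{equation}
with the convention $z^\infty=0$. The left-hand side has one factor for each rival, whereas the right-hand side sees only the rivals' total number of votes.

\subsection{Merging Parties Changes Nothing}

For the rest of this section, let $F$ be an anonymous, ex ante proportional, and coherent method on $\N$. For $j\ge2$, collect the duels of party $1$ against party $j$ in the array
\[
A_j=\big(L(1,x,a;\,j,y)\big)_{x,a,y\in\N}.
\]
By anonymity, the sequence $A_2,A_3,\dots$ is exchangeable. De Finetti's theorem states that an infinite exchangeable sequence with values in a standard Borel space is independent and identically distributed conditionally on some $\sigma$-field $\mathcal G$~\cite[Theorem~1.1]{Kal05}. For $b\in\N_0$, we define the random quantities
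\[
p^{x,a}_{y}(b)=\Pr\big[L(1,x,a;\,2,y)=b\;\big|\;\mathcal G\big]
\qquad\text{and}\qquad
G^{x,a}_y(z)=\sum_{b\in\N_0}p^{x,a}_y(b)\,z^b .
\]
The next lemma is the key step. It says that one rival with $y+y'$ votes acts like two independent rivals with $y$ and $y'$ votes.

\begin{lemma}\label{lem:conv}
Almost surely, for all $x,a,y,y'\in\N$ and $b\in\N_0$,
\[
p^{x,a}_{y+y'}(b)=\sum_{c=0}^{b}p^{x,a}_{y}(c)\,p^{x,a}_{y'}(b-c).
\]
\end{lemma}

\begin{proof}
Fix $x,y,y'$ and $z\in(0,1)$. Apply~\eqref{eq:gf} to an election in which party $1$ has $x$ votes and its rivals have $y_1,\dots,y_k$ votes. Conditional independence gives
\[
\E\Bigg[\sum_{a\ge1}z^{a-1}\prod_{\ell=1}^kG^{x,a}_{y_\ell}(z)\Bigg]=\frac{1}{1-z}\cdot\frac{x}{x+y_1+\dots+y_k}.
\]
The three lists of rivals
\[
(y+y',\,y+y'),\qquad (y+y',\,y,\,y'),\qquad (y,\,y',\,y,\,y')
\]
have the same total, so they lead to the same finite value $\kappa$. Hence,
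\[
\E\Bigg[\sum_{a\ge1}z^{a-1}\Big(G^{x,a}_{y+y'}(z)-G^{x,a}_{y}(z)\,G^{x,a}_{y'}(z)\Big)^2\Bigg]=\kappa-2\kappa+\kappa=0 .
\]
It follows that, almost surely, $G^{x,a}_{y+y'}(z)=G^{x,a}_{y}(z)\,G^{x,a}_{y'}(z)$ for all $x,a,y,y'$ and all rational $z\in(0,1)$. Both sides are power series that converge on $[0,1)$, so their coefficients agree.
\end{proof}

Lemma~\ref{lem:conv} describes the two merging parties only at moments when some third party receives a seat. The remaining moments are then determined by conservation of probability.

\begin{proposition}\label{prop:merge}
Let $j,k\in\supp v$ be distinct, and let $v'$ arise from $v$ by transferring all votes of $k$ to $j$. For every $h$, the vector $F(v',h)$ has the same distribution as the vector obtained from $F(v,h)$ by transferring all seats of $k$ to $j$.
\end{proposition}

\begin{proof}
Let $I=\supp v'$. Let $S_h\in\N_0^I$ be the vector $F(v,h)$ after the transfer, and let $S'_h=F(v',h)$. Both are lattice paths that start at $0$ and take one unit step at a time. For $s\in\N_0^I$ and $i\in I$, put
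\[
\mu(s)=\Pr\big[S_{|s|}=s\big]
\qquad\text{and}\qquad
w_i(s)=\Pr\big[S_{|s|}=s\text{ and }S_{|s|-1}=s-e_i\big],
\]
where $w_i(s)=0$ if $s_i=0$. Define $\mu'$ and $w_i'$ in the same way for $S'$.

We first claim that $w_i=w_i'$ for all $i\ne j$. By anonymity, we may assume that $i=1$. Let $s_1\ge1$, and abbreviate $p_y=p_y^{v_1,s_1}$. By Lemma~\ref{lem:duel} and conditional independence,
\begin{align*}
w_1(s)&=\E\Bigg[\sum_{c=0}^{s_j}p_{v_j}(c)\,p_{v_k}(s_j-c)\prod_{\ell\in I\setminus\{1,j\}}p_{v_\ell}(s_\ell)\Bigg],\\
w'_1(s)&=\E\Bigg[p_{v_j+v_k}(s_j)\prod_{\ell\in I\setminus\{1,j\}}p_{v_\ell}(s_\ell)\Bigg].
\end{align*}
These are equal by Lemma~\ref{lem:conv}.

We now show that $\mu(s)=\mu'(s)$ by induction on $|s|$, starting from $\mu(0)=\mu'(0)=1$. Suppose that this holds whenever $|s|=h$. A path that visits $s$ must leave it, so
\[
w_j(s+e_j)=\mu(s)-\sum_{i\ne j}w_i(s+e_i),
\]
and likewise for $S'$. Thus, $w_j(t)=w_j'(t)$ for all $t$ with $|t|=h+1$. A path that visits $t$ must have entered it, so $\mu(t)=\sum_iw_i(t)=\sum_iw'_i(t)=\mu'(t)$.
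\end{proof}

\subsection{Sortition Is Optimal}

We can now prove the two theorems from the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Identify $\N$ with $\N\times\N$ by any bijection, and restrict $F$ to elections in which each party has at most one vote. This gives an anonymous, coherent voter method. Up to relabeling, any election $v$ arises by repeated mergers from an election among $|v|$ parties with one vote each. By Proposition~\ref{prop:merge} and anonymity, $F(v,h)$ is therefore distributed as the outcome of the pooled voter method.

Conversely, consider an anonymous, coherent voter method. Its pooled version is clearly anonymous. It is ex ante proportional because each participating voter receives $h/|v|$ seats in expectation. Suppose that $v_i'\ge v_i$ and $v_j'\le v_j$, and that $i$ loses seats while $j$ gains seats when we pass from $(v,h)$ to $(v',h')$. Then some voter $(i,t)$ with $t\le v_i$ loses a seat, and some voter $(j,t')$ with $t'\le v_j'$ gains one. Both voters take part in both elections, which contradicts coherence.
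\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Let $V=|v|$. By Theorem~\ref{thm:char}, $F(v,h)$ is distributed as $P(W)$. Here, $W\in\N_0^V$ is an exchangeable random vector with sum $h$, and $P$ is the linear map that adds up the entries of each party's voters. Let $\psi(w)$ be the average of $\varphi\circ P$ over all $V!$ permutations of the entries of $w$. Then $\psi$ is convex and symmetric, and $\E[\varphi(F(v,h))]=\E[\psi(W)]$.

If $w_s\ge w_t+2$, then $w-e_s+e_t$ lies on the segment between $w$ and the vector obtained by swapping $w_s$ and $w_t$. Moving a seat from $s$ to $t$ thus does not increase $\psi$. Repeating this step, we reach a \emph{balanced} vector, whose entries differ by at most one. All balanced vectors with sum $h$ are permutations of one another, and sortition picks one of them uniformly. Hence, $\psi(W)\ge\E[\varphi(\Sort(v,h))]$ in every realization.
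\end{proof}

For $V\ge2$ and $h\le V$, the theorem gives the sharp bound
\[
\Var\big(F_i(v,h)\big)\;\ge\;h\cdot\frac{v_i}{V}\Big(1-\frac{v_i}{V}\Big)\cdot\frac{V-h}{V-1},
\]
which we used in Section~\ref{sec:example}. The last factor is all that can be gained over the raffle. Even this gain disappears if the method looks only at vote shares.

\begin{corollary}\label{cor:scale}
Suppose in addition that $F(Kv,h)$ has the same distribution for all $K\in\N$. Then $\E[\varphi(F(v,h))]\ge\E[\varphi(M)]$ for all convex $\varphi$, where $M$ is multinomial with $h$ trials and probabilities $v/|v|$. The Poisson method of~\cite{GPP25} attains this bound.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:opt} to $Kv$, and note that $\Sort(Kv,h)$ converges in distribution to $M$ as $K\to\infty$. The Poisson method awards the seats to the first $h$ arrivals of independent Poisson processes with rates $v_i$, so its seat vector is distributed as $M$.
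\end{proof}

\section{Methods for a Fixed Number of Parties}\label{sec:finite}

With few parties, sortition need not be optimal. For $n=2$, Grimmett's method gives party $1$ exactly $\lfloor q_1+U\rfloor$ seats, where $U$ is uniform on $[0,1)$. This method is ex ante proportional and satisfies quota. It is also population monotone, because each party's seats are nondecreasing in its vote share and in $h$. In this section, we show that such advantages vanish as $n$ grows.

Since we no longer assume anonymity, a method might treat some particular parties better than others. We therefore average over labels. To \emph{place} a vote vector $v\in\N^m$ \emph{at random} means to choose $m$ distinct parties from $[n]$ uniformly, to give the $i$th of them $v_i$ votes, and to give no votes to the others. A lower bound for the random placement holds, in particular, for some fixed placement.

\subsection{Sortition Is Optimal in the Limit}

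\begin{theorem}\label{thm:finite}
Fix $v\in\N^m$, a house size $h$, a convex function $\varphi\colon\mathbb R^m\to\mathbb R$, and $\varepsilon>0$. There is an $n_0$ such that the following holds for every ex ante proportional, coherent method for $n\ge n_0$ parties. If $v$ is placed at random and $X\in\N_0^m$ lists the seats of the chosen parties, then
\[
\E[\varphi(X)]\;\ge\;\E\big[\varphi(\Sort(v,h))\big]-\varepsilon .
\]
\end{theorem}

\begin{proof}
Suppose that there are counterexamples $F^1,F^2,\dots$ for $n_1<n_2<\cdots$ parties. Relabel the parties of $F^t$ by a uniformly random permutation of $[n_t]$. The resulting method is ex ante proportional, coherent, and anonymous. When the parties $1,\dots,m$ have the votes $v$, its seats are distributed as $X$. Extend it to a random rule on $\N$ by an arbitrary fixed choice on all elections that involve a party beyond $n_t$.

The set of rules on $\N$ is a countable product of finite sets, and hence compact and metrizable. A subsequence of our methods thus converges in distribution to some method $F$. Each of our axioms is a countable family of conditions on the joint distribution of finitely many coordinates, and each such condition is preserved under limits. Moreover, each of them holds for all large $t$. So $F$ is anonymous, ex ante proportional, and coherent. But $\E[\varphi(F(v,h))]\le\E[\varphi(\Sort(v,h))]-\varepsilon$, contradicting Theorem~\ref{thm:opt}.
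\end{proof}

As a special case, we obtain the answer to the question of G\"olz et al.\ for large $n$.

\begin{corollary}\label{cor:quota}
For every $c\in\N$ and all sufficiently large $n$, every ex ante proportional, coherent method for $n$ parties has an election in which, with positive probability, one party receives more than $q_i+c$ seats and another receives fewer than $q_j-c$.
\end{corollary}

\begin{proof}
Let $h=2c+4$, $v=(h,h)$, and $\varphi(s)=\max\{0,\,s_1-(h-1)\}$. Sortition gives all seats to the first party with positive probability, so $\E[\varphi(\Sort(v,h))]>0$. By Theorem~\ref{thm:finite}, for large $n$, the method also does so for some placement. Both parties then deviate from their quotas by $c+2$.
\end{proof}

\subsection{Polynomially Many Parties Suffice}

Compactness gives no bound on $n_0$. For the variance, we can obtain one by following the proof of Lemma~\ref{lem:conv} with error terms. Because the generating function mixes house sizes, the statement concerns a random house size.

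\begin{theorem}\label{thm:poly}
Let $H>1$, $\varepsilon\in(0,1)$, $n\ge(50H/\varepsilon)^{10}$, and $m=\lceil16H/\varepsilon\rceil$. Consider any ex ante proportional, coherent method for $n$ parties. Place at random one large party with $m$ votes and $m$ small parties with one vote each, and let $X_h$ be the number of seats of the large party at house size $h$. If $h\in\N$ is geometrically distributed with mean $H$, independently of everything else, then
\[
\E\big[(X_h-h/2)^2\big]\;\ge\;(1-\varepsilon)\,\frac H4 .
\]
\end{theorem}

The raffle has variance $h/4$ in this election, so the constant $1/4$ cannot be improved. The proof, which we defer to Appendix~\ref{app:poly}, tracks how the variance grows from one seat to the next. For it to grow more slowly than in the raffle, the small parties would have to receive seats preferentially when the large party is ahead. An approximate version of Lemma~\ref{lem:conv} rules this out.

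\section{Conclusion}

When many parties are admitted, exact unbiasedness and population monotonicity leave very little freedom. Together, they force the seats to be distributed as if party lines had been ignored, and no such distribution is more proportional than that of sortition. The multinomial fluctuations of the known construction are thus a cost of the axioms themselves.

Two questions remain. First, our bounds on $n$ are far beyond the number of parties or states in any actual legislature, and it would be interesting to know the smallest possible variance for a fixed $n\ge3$ as $h$ grows. Second, our proof compares different house sizes. We do not know the optimum when population monotonicity is required only for a single house size.

\appendix

\section{Strictly Positive Populations}\label{app:positive}

In the model of~\cite{GPP25}, each of the $n$ parties has at least one vote. The following lemma transfers our lower bounds to that model. We write $\one$ for the all-ones vector.

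\begin{lemma}
Let $F$ be an ex ante proportional, coherent method defined on the vote vectors in $\N^n$. There are integers $K_1<K_2<\cdots$ and an ex ante proportional, coherent method $F^\infty$ in the sense of Section~\ref{sec:prelim} such that $F(K_tv+\one,h)$ converges in distribution to $F^\infty(v,h)$ for all $v$ and $h$.
\end{lemma}

\begin{proof}
For each $K\in\N$, the array $(F(Kv+\one,h))_{v,h}$ takes values in the same countable product of finite sets. Let $F^\infty$ be a limit in distribution along a subsequence. If $v_i=v_i'$, then $Kv_i+1=Kv_i'+1$, so each array is coherent, and so is the limit. The quotas of $Kv+\one$ converge to those of $v$. Hence, $F^\infty$ is ex ante proportional, and in particular it almost surely gives no seats to parties without votes.
\end{proof}

Consequently, Theorems~\ref{thm:finite} and~\ref{thm:poly} hold for $F$ on the vote vectors $K_tv+\one$, up to an additional error that vanishes as $t\to\infty$. For Theorem~\ref{thm:poly}, this uses dominated convergence with $(X_h-h/2)^2\le h^2$. Corollary~\ref{cor:quota} carries over unchanged, since its proof gives a deviation of $c+2$.

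\section{Proof of Theorem~\ref{thm:poly}}\label{app:poly}

Set
\[
z=1-\frac1H,\qquad \bar z=1-\frac1{2H},\qquad \gamma=\frac{2m^2}{n-1},\qquad \delta=2\sqrt\gamma .
\]
The random house size equals $h$ with probability $(1-z)z^{h-1}$. Since $m\le17H/\varepsilon$ and $8\cdot112^4\cdot17^6<50^{10}-1$, our assumption on $n$ gives $n-1\ge8m^2(112mH/\varepsilon)^4$. Equivalently,
\begin{equation}\label{eq:delta}
\sqrt\delta\le\frac{\varepsilon}{112\,mH}.
\end{equation}
In particular, $\gamma\le\delta\le\sqrt\delta\le1/2$ and $n-1\ge2m$.

\paragraph{Notation.}
For a quantity $\Phi$ that depends on the realized rule, a party $i$, and a number $a\in\N$, and for $u\in(0,1)$, define the average
\[
\langle\Phi\rangle_u=\E\Bigg[\frac1n\sum_{i\in[n]}\sum_{a\ge1}(1-u)u^{a-1}\,\Phi(i,a)\Bigg].
\]
Its weights sum to one. Comparing weights shows that
\begin{equation}\label{eq:compare}
\langle\Phi\rangle_z\le2\,\langle\Phi\rangle_u\qquad\text{for }\Phi\ge0\text{ and }u\in[z,\bar z].
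\end{equation}
Given the rule, $i$, and $a$, let
\[
G_y(u)=\frac1{n-1}\sum_{j\ne i}u^{L(i,1,a;\,j,y)}\quad\text{for }y\in\{1,m\},
\qquad\text{and}\qquad D=G_m-G_1^{\,m}.
\]
Every product $G$ of the functions $G_1$ and $G_m$ is a power series whose coefficients are nonnegative and sum to at most one. For $t\in\N_0$, we have $tu^{t-1}(1-u)\le1$ and $\binom t2u^{t-2}(1-u)^2\le1$, since these are binomial probabilities. It follows that
\begin{equation}\label{eq:deriv}
0\le G'(z)\le H\qquad\text{and}\qquad0\le G''(u)\le8H^2\quad\text{for }u\le\bar z .
\end{equation}

\paragraph{Step 1: $D$ and its derivative are small.}
Draw at most $2m$ rivals of $i$ independently and uniformly. They fail to be distinct with probability at most $\gamma$, and when they are distinct, identity~\eqref{eq:gf} applies. Hence, for $k+\ell\le2m$,
\begin{equation}\label{eq:moments}
\Big|\big\langle G_1(u)^k\,G_m(u)^\ell\big\rangle_u-\frac1{1+k+\ell m}\Big|\le\gamma .
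\end{equation}
When we expand $D(u)^2$, the pairs $(k,\ell)=(0,2),(m,1),(2m,0)$ all have the main term $1/(1+2m)$, and these terms cancel. Thus, $\langle D(u)^2\rangle_u\le4\gamma$, and the Cauchy--Schwarz inequality gives $\langle|D(u)|\rangle_u\le\delta$.

Let $\eta=\sqrt\delta/H$, so that $z+\eta\le\bar z$. By~\eqref{eq:deriv}, $|D''|\le8H^2$ on $[z,\bar z]$, and Taylor's theorem gives
\[
|D'(z)|\le\frac{|D(z)|+|D(z+\eta)|}{\eta}+4H^2\eta .
\]
Averaging and using~\eqref{eq:compare}, we obtain
\begin{equation}\label{eq:Dprime}
\langle|D'(z)|\rangle_z\le\frac{3\delta}{\eta}+4H^2\eta=7H\sqrt\delta .
\end{equation}

\paragraph{Step 2: The growth of the variance.}
Let $\Delta_h=2X_h-h$ be the lead of the large party over all small parties together. Let $B_h$ be the indicator that a small party receives seat $h$. Then $\Delta_h=\Delta_{h-1}+1-2B_h$. Since $\E[\Delta_{h-1}]=0$,
\[
\E[\Delta_h^2]-\E[\Delta_{h-1}^2]=1-4\,\E[\Delta_{h-1}B_h].
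\]
Writing $R=\sum_{h\ge1}(1-z)z^{h-1}\,\E[\Delta_{h-1}B_h]$ and summing by parts, we get
\[
\sum_{h\ge1}(1-z)z^{h-1}\,\E[\Delta_h^2]=\sum_{h\ge1}z^{h-1}\big(\E[\Delta_h^2]-\E[\Delta_{h-1}^2]\big)=H\,(1-4R).
\]
As $(X_h-h/2)^2=\Delta_h^2/4$, it suffices to show that $R\le\varepsilon/4$.

\paragraph{Step 3: Bounding $R$.}
By the symmetry of the placement, the $m$ small parties contribute equally to $R$. Consider one of them, $i$, at the moment when it receives its $a$th seat. By Lemma~\ref{lem:duel}, the large party then holds $L_0$ seats and the other small parties together hold $T=L_1+\dots+L_{m-1}$ seats, where the $L_j$ are the corresponding duel values. At this moment, $h-1=a-1+L_0+T$ and $\Delta_{h-1}\le L_0-T$. Therefore, $R/m$ is at most the $\langle\cdot\rangle_z$-average of
\[
(L_0-T)\,z^{L_0+T}
\]
over $m$ distinct random rivals of $i$, where the term is zero if some duel value is infinite.

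This term lies in $[-H,H]$, so drawing the rivals independently changes the average by at most $2H\gamma$. For independent rivals, its mean is
\[
\Psi=z\,G_m'\,G_1^{\,m-1}-z\,(G_1^{\,m-1})'\,G_m ,
\]
with all functions evaluated at $z$. Substituting $G_m=G_1^{\,m}+D$ and using~\eqref{eq:deriv} yields
\[
\Psi=\frac{z\,(G_1^{\,2m-1})'}{2m-1}+z\,D'\,G_1^{\,m-1}-z\,(G_1^{\,m-1})'\,D
\;\le\;\frac{(G_1^{\,2m-1})'}{2m-1}+|D'|+H\,|D| .
\]
The function $G_1^{\,2m-1}$ is convex and nonnegative, so its derivative at $z$ is at most $2H\,G_1(\bar z)^{2m-1}$. By~\eqref{eq:compare} and~\eqref{eq:moments}, the average of this derivative is at most $4H(\frac1{2m}+\gamma)$. Together with~\eqref{eq:Dprime}, this gives
\[
R\;\le\;m\left(\frac{4H}{2m-1}\Big(\frac1{2m}+\gamma\Big)+7H\sqrt\delta+H\delta+2H\gamma\right)
\;\le\;\frac{2H}{m}+14\,mH\sqrt\delta .
\]
The first term is at most $\varepsilon/8$ by the choice of $m$, and the second is at most $\varepsilon/8$ by~\eqref{eq:delta}. Hence $R\le\varepsilon/4$, as required. \qed

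\end{document}
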